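# On the linearization problem for free associative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group of automorphisms of $k\langle x,y\rangle$ whose order is invertible in the field $k$ is conjugate to a group of linear automorphisms. The linearization problem asks whether the same holds in higher rank. We show that the answer is negative over every field (Theorem 3.6). If $\operatorname{char}k\ne2$, the dihedral group of order $8$ has a non-linearizable action in rank four (Corollary 3.3). If $-1$ is not a square in $k$, then $k\langle x,y,z\rangle$ has infinitely many conjugacy classes of non-linearizable automorphisms of order four (Theorem 4.1). All these actions become linearizable modulo commutators. The obstruction lies in the tubular neighborhood of a fixed locus.

## 0. Introduction

Czerniakiewicz [Cz] and Makar-Limanov [ML] proved that $k\langle x,y\rangle$ and $k[x,y]$ have the same automorphism group. It follows that every finite group of automorphisms of $k\langle x,y\rangle$, of order invertible in $k$, is linear in suitable free generators ([L]). The *linearization problem* asks whether this remains true for free algebras of any finite rank. In this paper we answer it in the negative.

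We attach a non-linearizable action on a free algebra to each irreducible representation carrying a certain extra structure (Theorem 3.2). Over $\mathbb C$ this applies to every non-abelian finite nilpotent group (Corollary 3.5). Over a field which lacks some root of unity it applies to suitable cyclic groups (Corollary 3.4). Hence there are counterexamples over every field (Theorem 3.6). Over $\mathbb Q$ or $\mathbb R$ they occur in rank three, the least possible, and have arbitrarily many moduli (Theorem 4.1). One of them is written out in 4.2. We do not settle the special case of a cyclic group over $\mathbb C$.

The method is related to the infinitesimal study of quasi-free algebras by Cuntz and Quillen [CQ] and Cortiñas [C]. Their tubular neighborhood theorem says that a quasi-free deformation of a quasi-free algebra is a completed tensor algebra. In [C] it serves to reduce questions about such deformations to questions about power series. We apply it to the fixed locus of a normal subgroup. When the action on that locus is linear, a single equivariant projective bimodule determines the whole infinitesimal neighborhood (Theorem 1.1). For the counterexamples, we prescribe the bimodule and take its tensor algebra, without completing. What is needed is a bimodule which is free, but not equivariantly so. We obtain it from a stably free ideal in a skew polynomial ring of covariants.

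For polynomial rings, the corresponding problem was answered negatively by Schwarz [Sc], and for finite groups by Masuda, Moser-Jauslin and Petrie [MMP1]; see the survey [K]. Real circle actions are treated in [FM]. These works use the observation of Bass and Haboush [BH] that a non-trivial equivariant vector bundle can give a non-linearizable action on its total space. Proposition 1.4 is the associative version of that observation. The commutative examples do not by themselves decide our problem, since lifts of polynomial automorphisms need neither be invertible nor satisfy the relations of the group. Our examples are not lifts of them, as their abelianizations are linearizable. For free algebras, torus actions are studied in [EKRYZ], where actions of tori of maximal dimension are shown to be linearizable. We know of no earlier counterexample for a finite group of invertible order. The stably free ideals we use are of the kind introduced by Ojanguren and Sridharan [OS] and Stafford [St].

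The paper has four further sections. Section 1 treats tubular neighborhoods and reduces the problem to one about bimodules. Section 2 contains two lemmas on skew polynomial rings. The general construction and its corollaries are in Section 3. Rank three is the subject of Section 4.

**Note on Notation.** Algebras are associative and unital, and groups act by $k$-algebra automorphisms. We write $TU$ for the tensor algebra of a vector space, $T_BM$ for that of a $B$-bimodule, $T_B^+M$ for its ideal of terms of positive degree, and $*$ for the free product. An action of $G$ on $F$ is *linearizable* if $F$ is equivariantly isomorphic to $TU$ for some finite dimensional $G$-module $U$. We regard $B$-bimodules as right modules over $B^e=B^{op}\otimes B$. The elements $\lambda(b)=b\otimes1$ and $\rho(b)=1\otimes b$ act as left and right multiplication by $b$. A *domain* need not be commutative.

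## 1. Tubular Neighborhoods of Fixed Loci

**1.0.** Let a group $G$ act on an algebra $B$. A *$G$-bimodule* is a $B$-bimodule $M$ with a linear action of $G$ such that $g(bmb')=g(b)g(m)g(b')$. In this case $G$ acts on $T_BM$. We call $M$ *trivial* if it is isomorphic to $W\otimes B^e$, with the diagonal action, for some $G$-module $W$. Note that
$$T_B(M\oplus W\otimes B^e)=T_BM*TW.\tag1$$
If $G$ acts on $F$ and $I$ is a $G$-stable ideal, then $I/I^2$ is a $G$-bimodule over $F/I$. We call it the *conormal bimodule*.

**Theorem 1.1.** (Compare [CQ], [C, 2.1].) *Let $G$ be a finite group of order invertible in $k$, acting on a free algebra $F$ of finite rank. Let $I$ be a $G$-stable ideal such that the action on $B=F/I$ is linearizable. Then $M=I/I^2$ is a finitely generated projective bimodule, and there is an equivariant homomorphism $T_BM\to F$ which induces isomorphisms*
$$T_BM/(T_B^+M)^n\cong F/I^n\qquad(n\ge1).$$

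*Proof.* Write $B=TV$. By averaging, the inclusion $V\subset B$ lifts to an equivariant linear map $V\to F$. This gives an equivariant algebra section $B\to F$. In the exact sequence of [CQ, §2]
$$0\to I/I^2\to B\otimes_F\Omega^1F\otimes_FB\to\Omega^1B\to0$$
the last two terms are free bimodules of finite rank. Thus $M$ is finitely generated and projective. So $I\to M$ has a $B$-bimodule section, which we make equivariant by averaging. The two sections define $T_BM\to F$.

Since $I$ is a free right $F$-module ([Co]), multiplication $I\otimes_FI^n\to I^{n+1}$ is bijective. Hence $I^n/I^{n+1}$ is the $n$-th tensor power of $M$ over $B$. Our map is therefore an isomorphism on associated graded algebras. ∎

The case $B=k$ shows that these actions are always formally linearizable at a fixed point. To find an obstruction we must look at a larger fixed locus.

**Fixed loci 1.2.** Let $G$ be any group acting on $F$, and let $N$ be a normal subgroup. Let $I_N$ be the ideal generated by the elements $nf-f$, for $n\in N$ and $f\in F$. It is $G$-stable. We put
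$$F_N=F/I_N,\qquad \nu_NF=I_N/I_N^2 .$$
Both are functorial for equivariant isomorphisms.

**Lemma 1.3.** *If the action on $F$ is linearizable, then $\nu_NF$ is a trivial $G$-bimodule over $F_N$.*

*Proof.* We may assume $F=TU$. The subspace $U'=\sum_{n\in N}(n-1)U$ is $G$-stable and contained in $I_N$. It generates $I_N$, because $N$ acts trivially on $T(U/U')$. Thus $F_N=T(U/U')$. Choosing a basis of $U$ which extends one of $U'$, we see that the equivariant map $U'\otimes F_N^e\to I_N/I_N^2$ is bijective. ∎

**Proposition 1.4.** *Let $N$ be a normal subgroup of $G$, and let $V$ and $W$ be finite dimensional $G$-modules. Assume that $W$ is irreducible, and that $N$ acts trivially on $V$ and non-trivially on $W$. Put*
$$B=TV,\qquad P=W\otimes B^e,\qquad E=(\operatorname{End}_kW\otimes B^e)^G,$$
*so that $E$ is the endomorphism ring of the $G$-bimodule $P$. Let $e_1,e_2\in E$ satisfy $e_1E+e_2E=E$. Assume that*
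$$M=\operatorname{Ker}\big((e_1,e_2):P\oplus P\to P\big)$$
*is free as a bimodule, and put $F=T_BM$. Then:*

(i) *$F$ is a free algebra of rank $\dim V+\dim W$.*

(ii) *The action on $F*TW$ is linearizable.*

(iii) *$F_N=B$ and $\nu_NF=M$.*

(iv) *If the action on $F$ is linearizable, then the right $E$-module $\operatorname{Ker}((e_1,e_2):E\oplus E\to E)$ is isomorphic to $E$.*

*Proof.* The map $(e_1,e_2)$ has an equivariant right inverse. Hence
$$M\oplus P\cong P\oplus P\tag2$$
as $G$-bimodules. Tensor (2) with $k$ along the augmentation of $B^e$. By the Krull–Schmidt theorem we obtain an isomorphism of $G$-modules
$$M\otimes_{B^e}k\cong W.\tag3$$
In particular the free bimodule $M$ has rank $\dim W$, which gives (i). Part (ii) follows from (1) and (2).

Since $N$ acts trivially on $B$, we have $I_N\subset T_B^+M$. The $G$-submodule $\sum_n(n-1)W$ is non-zero, so it equals $W$. Therefore $P=\sum_n(n-1)P$, and by (2) also $M=\sum_n(n-1)M$. Thus $I_N=T_B^+M$, proving (iii).

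Suppose that the action on $F$ is linearizable. By (iii) and Lemma 1.3, $M\cong W'\otimes B^e$ for some $G$-module $W'$. By (3), $W'\cong W$, so $M\cong P$. The kernel in (iv) is the module of equivariant bimodule maps $P\to M$. It is therefore isomorphic to $E$. ∎

## 2. Stably Free Ideals

**2.0.** Let $A$ be a domain and $\alpha$ an automorphism of $A$. Let $S=A[s;\alpha]$ be the skew polynomial ring, in which $sh=\alpha(h)s$ for $h\in A$. It is a domain, and the degree in $s$ is additive. Each element of $S$ is uniquely of the form $\sum h_is^i$ with $h_i\in A$; we call the $h_i$ its coefficients. For a right ideal $K\subset S$, let $c(K)$ be the right ideal of $A$ generated by the coefficients of the elements of $K$. We have $c(hK)=h\,c(K)$ for $h\in A$.

The next lemma is an instance of Stafford's construction. We give the proof because its details are needed in Section 4.

**Lemma 2.1.** (Compare [St], [OS].) *Let $r\in A$ be a non-unit such that $rA+\alpha(r)A=A$. Put*
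$$K=\{h\in S:(1+s)h\in rS\}.$$

(i) *$rS+(1+s)S=S$, and $K$ is isomorphic to the kernel of $(r,1+s):S\oplus S\to S$.*

(ii) *$K\cap A=rA\cap\alpha^{-1}(r)A\ne0$.*

(iii) *$c(K)=A$.*

(iv) *$K$ is not isomorphic to $S$.*

*Proof.* The hypothesis implies that $r\neq0$ and that $rA+\alpha^{-1}(r)A=A$. The first assertion of (i) now follows from the identity
$$(1+s)\,\alpha^{-1}(r)-rs=\alpha^{-1}(r).\tag4$$
The isomorphism in (i) is the projection onto the second coordinate.

For $h\in A$ we have $(1+s)h=h+\alpha(h)s$. This lies in $rS$ exactly when $h$ and $\alpha(h)$ lie in $rA$, which gives the equality in (ii). If the intersection were zero, $A$ would be the direct sum of two non-zero right ideals. It would then contain an idempotent other than $0$ and $1$, which is impossible in a domain.

By (i) there is $w\in S$ with $(1+s)w-1\in rS$. Put $h=w(1+s)-1$. Then
$$(1+s)h=\big((1+s)w-1\big)(1+s)\in rS,$$
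so $h\in K$. The alternating sum of the coefficients of $h$ is $-1$. This proves (iii).

Finally, suppose $K=h_0S$. By (ii), $h_0$ has degree zero. By (iii), $h_0A=A$, so $K=S$. Then $1+s\in rS$, and $r$ has a right inverse in the domain $A$. Hence $r$ is a unit, a contradiction. ∎

**Lemma 2.2.** *Let $K_1$ and $K_2$ be right ideals of $S$ with $c(K_i)=A$ and $K_i\cap A=n_iA$, where $n_i\ne0$ is central in $S$. If $K_1\cong K_2$ as $S$-modules, then $n_1A=n_2A$.*

*Proof.* Let $\theta:K_1\to K_2$ be an isomorphism. Put $p=\theta(n_1)$ and $q=\theta^{-1}(n_2)$. For $h\in K_1$ we have $\theta(h)n_1=\theta(n_1h)=ph$. Therefore
$$n_1K_2=pK_1.\tag5$$
In the same way $\theta^{-1}(h)n_2=qh$ for $h\in K_2$. Taking $h=p$ gives $n_1n_2=qp$. Thus $p$ has degree zero, and so $p\in K_2\cap A=n_2A$. Applying $c$ to (5) we get $n_1A=pA\subset n_2A$. The opposite inclusion follows by symmetry. ∎

## 3. Non-linearizable Actions

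**3.0.** We shall use the following theorem of Bass [B]:

> *Every finitely generated projective module over a free associative algebra with coefficients in a commutative principal ideal domain is free.*

We apply it with coefficients in a polynomial ring in one variable. For a single free generator this is Seshadri's theorem on $k[u,v]$ ([Se]).

**Skew data 3.1.** Let $W$ be a finite dimensional irreducible representation of a group $G$. Then $D=\operatorname{End}_GW$ is a division ring, and $G$ acts on $\operatorname{End}_kW$ by conjugation. A *skew datum* on $W$ consists of

* an element $a\in GL(W)$ such that $gag^{-1}=\chi(g)a$ for some character $\chi:G\to k^\times$;
* a non-zero $G$-submodule $\mathfrak b\subset\operatorname{End}_kW$;
* an element $c\in D$, $c\ne1$, such that $aba^{-1}=bc$ for all $b\in\mathfrak b$.

Let $N$ be the normal subgroup of those elements of $G$ which commute with $a$ and with every element of $\mathfrak b$. We require that $N$ act non-trivially on $W$. This holds, for instance, if some element of $G$ acts as a scalar other than $1$.

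**Theorem 3.2.** *Let $W$ be an irreducible representation of $G$ with a skew datum. Then $G$ acts on the free algebra $F$ of rank $1+\dim\mathfrak b+\dim W$ in such a way that:*

(i) *The action on $F$ is not linearizable.*

(ii) *The action on $F*TW$ is linearizable.*

(iii) *The abelianization of $F$ is equivariantly isomorphic to the symmetric algebra of a $G$-module.*

*Proof.* Let $b_1,\dots,b_m$ be a basis of $\mathfrak b$. Let $Y$ be the dual of $\mathfrak b$, twisted by $\chi$, and let $y_1,\dots,y_m$ be the dual basis. Let $kx$ be the line on which $G$ acts through $\chi^{-1}$. Put $V=kx\oplus Y$. Then $N$ acts trivially on $V$. Define $B$, $P$ and $E$ as in 1.4. The commutators $[x,y_j]\in B$ are linearly independent and transform as the basis dual to $(b_j)$. Hence
$$s=a\otimes\lambda(x),\qquad t=\sum_j b_j\otimes\rho([x,y_j])$$
are non-zero elements of $E$. We shall apply 1.4 to $e_1=1+t$ and $e_2=1+s$.

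*The ring $A$.* Put $A=(\operatorname{End}_kW\otimes\rho(B))^G\subset E$. This is a graded ring, with
$$A_n=\operatorname{Hom}_G(W,W\otimes V^{\otimes n}).$$
The product of homogeneous elements $p$ and $q$ is the composite $(p\otimes1)\circ q$. Since $W$ is irreducible, non-zero homogeneous elements are injective maps, and hence so are their products. Thus $A$ is a domain, and its units lie in $A_0=D$. In particular $r=1+t$ is not a unit.

Conjugation by $a$ commutes with the action of $G$, so it defines an automorphism $\alpha$ of $A$. We have $\alpha(t)=tc$. As $1-c$ is invertible in $D$, this gives
$$1=r-\big(r-\alpha(r)\big)(1-c)^{-1}.\tag6$$
So $rA+\alpha(r)A=A$.

*The ring $S$.* Put $S=(\operatorname{End}_kW\otimes k[\lambda(x)]\otimes\rho(B))^G\subset E$. Because $a$ is invertible, an element of $S$ which is homogeneous of degree $i$ in $\lambda(x)$ is uniquely of the form $hs^i$ with $h\in A$. Moreover $sh=\alpha(h)s$. Thus $S=A[s;\alpha]$, and Lemma 2.1 applies to $r$. In particular $e_1S+e_2S=S$, and so $e_1E+e_2E=E$.

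The equivariant homomorphism $B^{op}\to k[x]$ which fixes $x$ and kills $Y$ induces a ring homomorphism $\pi:E\to S$. It is the identity on $S$.

*Freeness.* Let $\Lambda$ be the free algebra on $\eta_1,\dots,\eta_m$ with coefficients in $k[\xi]$. In $\operatorname{End}_kW\otimes\Lambda$ consider
$$\tilde s=a\otimes\xi,\qquad\tilde r=1+\sum_jb_j\otimes\eta_j.$$
Identities (4) and (6) hold for $\tilde r$ and $\tilde s$, with $\alpha$ again denoting conjugation by $a$. Hence
$$(\tilde r,1+\tilde s):(W\otimes\Lambda)^2\to W\otimes\Lambda$$
is a split surjection of right $\Lambda$-modules. Its kernel is free by 3.0. Extend scalars along the homomorphism $\Lambda\to B^e$ given by $\xi\mapsto\lambda(x)$ and $\eta_j\mapsto\rho([x,y_j])$. We find that $M=\operatorname{Ker}(e_1,e_2)$ is a free bimodule. By 1.4, $F=T_BM$ is free of the stated rank, and (ii) holds.

*Proof of* (i). Let $K$ be the right ideal of Lemma 2.1. Since $(e_1,e_2)$ is split surjective over $S$, its kernel on $E\oplus E$ is isomorphic to $K\otimes_SE$. If the action were linearizable, 1.4(iv) would give $K\otimes_SE\cong E$. Extending scalars along $\pi$, we would get $K\cong S$. This contradicts 2.1(iv).

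*Proof of* (iii). Let $\bar B=\operatorname{Sym}V$ be the abelianization of $B$. The abelianization of $F$ is the symmetric algebra of the $\bar B$-module $\bar M=M\otimes_{B^e}\bar B$. The multiplication map $B^e\to\bar B$ kills the entries of $t$. Hence $\bar M$ is the kernel of
$$(1,1+a\otimes x):(W\otimes\bar B)^2\to W\otimes\bar B.$$
The second projection identifies it equivariantly with $W\otimes\bar B$. So the abelianization of $F$ is $\operatorname{Sym}(V\oplus W)$. ∎

**Corollary 3.3.** *If $\operatorname{char}k\ne2$, the dihedral group of order $8$ has a non-linearizable action on the free algebra of rank four.*

*Proof.* Let $W=k^2$, and put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag7$$
These matrices anticommute pairwise. They generate a dihedral group of order $8$, which contains $-1$ and acts irreducibly on $W$. Thus $(a,kb,-1)$ is a skew datum. ∎

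**Corollary 3.4.** *Suppose that some root of unity in the algebraic closure of $k$ does not belong to $k$. Then some free $k$-algebra of finite rank has a non-linearizable automorphism whose order is finite and invertible in $k$.*

*Proof.* We first find a root of unity $\zeta$ and an element $\sigma\ne1$ of $\operatorname{Gal}(k(\zeta)/k)$ which fixes a power of $\zeta$ other than $1$. If $k$ contains a root of unity $\omega\neq1$, choose $\zeta\notin k$ having $\omega$ among its powers, and take any $\sigma\ne1$. Otherwise $k$ has characteristic $2$, and $\mathbb F_2$ is algebraically closed in $k$. In that case take $\zeta$ of order $9$, and $\sigma(\zeta)=\zeta^4$.

Let $G=\langle\zeta\rangle$ act on $W=k(\zeta)$ by multiplication. This representation is irreducible, and $D=k(\zeta)$. Put
$$a=\zeta,\qquad\mathfrak b=k(\zeta)\sigma,\qquad c=\sigma^{-1}(\zeta)/\zeta.$$
Then $aba^{-1}=bc$ for $b\in\mathfrak b$, and $c\ne1$. The group $N$ consists of the powers of $\zeta$ fixed by $\sigma$, so it acts non-trivially on $W$. Theorem 3.2 applies. ∎

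**Corollary 3.5.** *Suppose that $k$ contains all roots of unity. Let $G$ be a finite group of order invertible in $k$. Assume that $G$ has an irreducible representation $W$ which is reducible over the commutator subgroup $G'$, and on which some element acts as a scalar other than $1$. Then $G$ has a non-linearizable action on a free algebra of finite rank. This applies to:*

(i) *every non-abelian nilpotent group;*

(ii) *the product of any non-abelian solvable group with a non-trivial cyclic group.*

*Proof.* The field $k$ splits $G$, so $D=k$. The space $\operatorname{End}_{G'}W$ has dimension greater than one, and it is a sum of characters of $G/G'$. Hence it contains an eigenvector $a$ for a non-trivial character. The kernel of $a$ is $G$-stable, so $a$ is invertible. Moreover $a$ is not a scalar, while $a^{|G|}$ is. Thus conjugation by $a$ is diagonalizable on $\operatorname{End}_kW$ and has an eigenvalue $c\ne1$. The corresponding eigenspace $\mathfrak b$ is $G$-stable, and $(a,\mathfrak b,c)$ is a skew datum.

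If $G$ is non-abelian and solvable, then $G/G''$ is non-abelian. So it has an irreducible representation $W$ of dimension greater than one, and $W$ is reducible over the abelian group $G'/G''$. In case (i), the image of $G$ in $GL(W)$ has non-trivial center, which consists of scalars. In case (ii), let the cyclic factor act on $W$ by a non-trivial character. ∎

**Theorem 3.6.** *Over every field $k$ there is a non-linearizable action of a finite group, of order invertible in $k$, on a free algebra of finite rank.*

*Proof.* If $k$ lacks a root of unity, use 3.4. Otherwise apply 3.5(i) to a non-abelian $\ell$-group, for a prime $\ell\ne\operatorname{char}k$. ∎

*Remark 3.7.* Theorem 3.2 does not require $G$ to be finite. If $W$ is a rational representation of an algebraic group, the action obtained is algebraic, because $M$ is a submodule of $P\oplus P$. For example, take $W=k^2$, $a=J$, $c=-1$, and let $\mathfrak b$ be the space of symmetric matrices of trace zero. This gives non-linearizable actions of $SO_2(\mathbb R)$ and of $O_2(\mathbb C)$ in rank five, over $\mathbb R$ and $\mathbb C$ respectively. Note also that, by 3.2(i) and (ii), linear free factors cannot be cancelled equivariantly.

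## 4. Periodic Automorphisms in Rank Three

**4.0.** In this section we assume that $-1$ is not a square in $k$. In particular $\operatorname{char}k\ne2$. Left and right multiplication by a single variable give two independent commuting operators. This allows us to carry out the construction over $B=k[x]$.

Call a polynomial $f\in k[T]$ *admissible* if it is not constant, $f(0)=1$, and $f(T)$ is prime to $f(-T)$. Put $\operatorname{Nm}f=f(T)f(-T)$.

**Theorem 4.1.** *For each admissible $f$ there is an automorphism $\varphi_f$ of $k\langle x,y,z\rangle$ with the following properties.*

(i) *$\varphi_f^2$ is the map $(x,y,z)\mapsto(x,-y,-z)$. Modulo commutators, $\varphi_f$ is the map $(x,y,z)\mapsto(-x,z,-y)$.*

(ii) *$\varphi_f$ is not conjugate to a linear automorphism.*

(iii) *If $\varphi_f$ and $\varphi_h$ are conjugate, then $(\operatorname{Nm}h)(T)=(\operatorname{Nm}f)(\mu T)$ for some $\mu\in k^\times$.*

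*In particular the polynomials $(1+T)^n$, $n\ge1$, give infinitely many conjugacy classes of automorphisms of order four.*

*Proof.* We use the matrices (7). Let $G=\langle g\rangle$ be cyclic of order four, and put $N=\langle g^2\rangle$. Let $g$ act on $V=kx$ by $-1$, and on $W=k^2$ by $J$. By our assumption on $k$, the module $W$ is irreducible and $D=k[J]$ is a field. We have $B^e=k[u,v]$, where
$$u=\lambda(x),\qquad v=\lambda(x)-\rho(x),$$
and $g$ changes the signs of $u$ and $v$. Put $s=a\otimes u$ and $t=b\otimes v$. The matrices which anticommute with $J$ form the space $Da=Db$. Hence
$$A:=(\operatorname{End}_kW\otimes k[v])^G=\bigoplus_{i\ge0}Dt^i$$
is a skew polynomial ring over $D$, and $E=A[s;\alpha]$, where $\alpha$ is conjugation by $a$. We have $\alpha(t)=-t$. Thus $r=f(t)$ satisfies the hypotheses of Lemma 2.1, with $S=E$.

Let $M_f$ be the kernel of $(f(t),1+s):P\oplus P\to P$. It is a projective $k[u,v]$-module, so it is free by 3.0. By Proposition 1.4, a basis $y,z$ of $M_f$ identifies $T_BM_f$ with $k\langle x,y,z\rangle$. Let $\varphi_f$ be the action of $g$. Then (ii) follows from 1.4(iv) and 2.1(iv).

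The first assertion of (i) holds because $g^2=-1$ on $P$. Since $f(t)\equiv1$ modulo $v$, the second projection identifies $M_f/M_fv$ equivariantly with $W\otimes k[u]$. After changing $y,z$ by a matrix in $GL_2(k[u])$, we may assume that they reduce to the standard basis of $W$. As $M_fv$ consists of commutators, the second assertion of (i) follows.

To prove (iii), let $\psi:T_BM_f\to T_BM_h$ be an equivariant isomorphism. By 1.4(iii) it induces an automorphism of $k[x]$ which commutes with $x\mapsto-x$. This must be of the form $x\mapsto\mu x$. It also induces an equivariant bijection $M_f\to M_h$ of conormal bimodules, semilinear for the substitution $(u,v)\mapsto(\mu u,\mu v)$. The same substitution carries $M_f\subset P\oplus P$ onto the kernel of $(f(\mu t),1+\mu s)$. So this kernel is isomorphic to $M_h$ as a $G$-bimodule. Taking equivariant maps out of $P$, we see that the right ideals
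$$K_1=\{p\in S:(1+\mu s)p\in f(\mu t)S\},\qquad K_2=\{p\in S:(1+s)p\in h(t)S\}$$
are isomorphic $S$-modules.

Lemma 2.1 applies to both ideals, since $S=A[\mu s;\alpha]$ and rescaling $s$ does not affect coefficient ideals. Thus $c(K_1)=c(K_2)=A$. Because $A$ is a free left $k[t]$-module and the polynomials are admissible, 2.1(ii) gives $K_i\cap A=n_iA$, where
$$n_1=(\operatorname{Nm}f)(\mu t),\qquad n_2=(\operatorname{Nm}h)(t).$$
These are polynomials in $t^2=v^2$, so they are central in $S$. By Lemma 2.2, $n_1A=n_2A$. The units of $A$ lie in $D$, and both $n_i$ have constant term $1$. Therefore $n_1=n_2$. ∎

**Example 4.2.** Take $f=1+T$. Then $M_f$ consists of the vectors $(p_1,p_2,p_3,p_4)\in k[u,v]^4$ such that
$$p_1+vp_2+(1+u)p_3=0,\qquad vp_1+p_2+(1-u)p_4=0.$$
The generator $g$ sends such a vector to $(-\bar p_2,\bar p_1,-\bar p_4,\bar p_3)$, where $\bar p(u,v)=p(-u,-v)$. The two functions $p_3+\frac12vp_2$ and $p_4+vp_3$ are coordinates on $M_f$. The corresponding basis is
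$$
\begin{aligned}
y&=\big(-2v^2-(1+u)(1-v^2),\ \ 2v,\ \ 1-v^2,\ \ -v(1-v^2)\big),\\
z&=\big(\tfrac12v(1-u)^2,\ \ u-1,\ \ \tfrac12v(1-u),\ \ 1-\tfrac12v^2(1-u)\big).
\end{aligned}
$$
Write $u$ and $v$ for the commuting operators $u(m)=xm$ and $v(m)=xm-mx$ on $k\langle x,y,z\rangle$. Taking the coordinates of $gy$ and $gz$, we obtain
$$
\begin{aligned}
\varphi_f(x)&=-x,\\
\varphi_f(y)&=-\big(v+\tfrac12v(1-u)(1-v^2)\big)(y)+(1-v^2)^2(z),\\
\varphi_f(z)&=-\big(1-\tfrac14v^2(1-u^2)\big)(y)-\big(v+\tfrac12v(1+u)(1-v^2)\big)(z).
\end{aligned}
$$
This automorphism has order four. It is not conjugate to a linear automorphism over $\mathbb Q$, nor over $\mathbb R$.

*Remark 4.3.* For $k=\mathbb R$, the automorphisms $\varphi_f$ become linearizable over $\mathbb C$. Indeed, $M_f\otimes\mathbb C$ is an equivariant vector bundle on a complex representation of a finite abelian group, and all such bundles are trivial by [MMP2]. Whether every periodic automorphism of a free $\mathbb C$-algebra of finite rank is linearizable is left open.
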